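\documentclass[12pt]{amsart}
\usepackage[a4paper,centering,margin=2.5cm]{geometry}
\usepackage{amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\nuR}{\nu_{\mathrm{R}}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\title[The threshold for $k$-neighborly reorientations]{On the threshold for $k$-neighborly reorientations of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu(r,k)$ be the largest $n$ such that every uniform oriented matroid of rank $r$ on $n$ elements has a $k$-neighborly reorientation. Determining $\nu(r,1)$ is McMullen's problem, and it has been asked whether $\nu(r,k)=r+\lfloor\frac{r-1}{k}\rfloor$ in general. We disprove this for every $k\ge2$ and find the true asymptotics: $\nu(r,k)=(2+o(1))r$ whenever $2\le k=o(r)$. For $k\ge\sqrt r$ we also determine $2r-\nu(r,k)$ up to a factor $O(\sqrt{\log(r/k)})$. Concerning $k=1$, we show that there are arbitrarily large sets in general position in $\R^d$ none of whose projective images has more than $22d+2$ vertices, which is optimal up to the constant. Finally, we solve McMullen's problem for Lawrence oriented matroids.
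\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Our reference for oriented matroids is \cite{BVSWZ99}. All oriented matroids in this paper are uniform, and we identify signs with $\pm1$. Let $\M$ have rank $r$ and ground set $[n]=\{1,\ldots,n\}$. A sign-vector $T\in\{+,-\}^n$ is a \emph{tope} of $\M$ if no circuit agrees with $T$ on its whole support. A \emph{facet} of a tope is an element whose sign can be reversed so that the result is again a tope. We use two standard facts.
\begin{itemize}
\item[(F1)] $\M$ has exactly $2\sum_{i=0}^{r-1}\binom{n-1}{i}$ topes.
\item[(F2)] If $|S|<r$, then the contraction $\M/S$ is uniform of rank $r-|S|$, and every extension of a tope of $\M/S$ by signs on $S$ is a tope of $\M$.
\end{itemize}

An oriented matroid is \emph{$k$-neighborly} if each circuit has more than $k$ elements of each sign. Reorienting the negative entries of $T$ makes $\M$ $k$-neighborly if and only if all sign-vectors that differ from $T$ in at most $k$ entries are topes, see \cite[Section 3.1]{HKM}. We then call $T$ itself \emph{$k$-neighborly}. Thus, a tope is $1$-neighborly when all $n$ elements are facets.

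\subsection{$k$-McMullen's problem}

For $1\le k\le\frac{r-1}{2}$, let $\nu(r,k)$ be the largest $n$ such that all uniform oriented matroids of rank $r$ on $n$ elements have a $k$-neighborly reorientation. Restricting to realizable oriented matroids defines $\nuR(r,k)\ge\nu(r,k)$. Deletion preserves $k$-neighborliness, so a single example on $n$ elements without such a reorientation shows that the corresponding parameter is smaller than $n$.

McMullen's problem is the case $k=1$. The known bounds are
$$2r-1\le\nu(r,1)\le\nuR(r,1)\le\left\lfloor\tfrac{5(r-1)}{2}\right\rfloor.$$
The lower bound is due to Larman \cite{L72} and to Cordovil and da Silva \cite{CS85}, and the upper bound to Ram\'irez Alfons\'in \cite{R01}. The lower bound is conjectured to be exact, and it is exact for $r\le5$ \cite{FLS01}. For $k\ge2$, Garc\'ia-Col\'in and Larman \cite{GL15} proved
\begin{equation}\label{eq:GL}
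r+\left\lfloor\tfrac{r-1}{k}\right\rfloor\le\nuR(r,k)\le 2r-k,
\end{equation}
which we quote in the corrected form of \cite[Section 1.1]{HKM}. Hern\'andez-Ortiz, Knauer and Montejano \cite{HKM} extended the lower bound to $\nu(r,k)$ with a loss of at most one. They verified that it is attained for $(r,k)=(5,2),(6,2),(7,3)$, and asked the following.

\begin{question}[\cite{HKM}]\label{q}
Is $\nu(r,k)=r+\lfloor\frac{r-1}{k}\rfloor$ for all $r$ and $k$?
\end{question}

In the realizable case, Gale duality turns this into a question on Radon partitions with tolerance. Work on Tverberg's theorem with tolerance \cite{GRR17,S18,LS26} concerns mainly the range where $k$ is large compared with the corank $n-r$, and there it already rules out the formula. To our knowledge, the asymptotics of $\nu(r,k)$ were not known for any fixed $k$. Our main result determines them for all $k\ge2$.

\begin{theorem}\label{thm:main}
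There is a constant $c>0$ such that for all $2\le k\le\frac{r-1}{2}$,
$$2r-k-2\sqrt{kr\ln(2er/k)}\ \le\ \nu(r,k)\ \le\ \nuR(r,k)\ \le\ 2r-c\min\{k^{3/2},\sqrt{kr}\}.$$
In particular, $\nu(r,k)$ and $\nuR(r,k)$ are $(2+o(1))r$ whenever $2\le k=o(r)$.
\end{theorem}

So the answer to Question \ref{q} is negative for every $k\ge2$, and the leading term does not depend on $k$. For instance, $\nu(250,2)\ge384$, while the proposed value is $374$. For $k\ge\sqrt r$, the two bounds on $2r-\nu(r,k)$ differ by a factor $O(\sqrt{\log(r/k)})$.

The lower bound comes from a short counting argument. The upper bound comes from a connection between random Lawrence oriented matroids and last passage percolation. When $k$ is proportional to $r$, this connection gives an explicit bound.

\begin{theorem}\label{thm:linear}
If $r\to\infty$ and $k/r\to\kappa\in(0,\frac12)$, then
$$\nuR(r,k)\le r+\bigl(\sqrt r-\sqrt{2k}\bigr)^2+o(r).$$
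\end{theorem}

\subsection{The case $k=1$}

We do not settle the conjecture $\nu(r,1)=2r-1$, but we answer two closely related questions.

If no tope has all elements as facets, one may still ask for a tope with many facets. Garc\'ia-Col\'in, Montejano and Ram\'irez Alfons\'in \cite{GMR23} studied the largest number $H_0(n,d)$ such that every realizable uniform oriented matroid of rank $d+1$ on $n$ elements has a tope with at least $H_0(n,d)$ facets. They showed $H_0(n,2)\le5$ and $H_0(n,3)\le7$ for all $n$. For $d\ge4$ their upper bounds grow linearly with $n$. We show that $H_0(n,d)$ is bounded in every dimension, and find its order of magnitude.

\begin{theorem}\label{thm:facets}
Let $d\ge2$ and $n\ge d+2$. Every uniform oriented matroid of rank $d+1$ on $n$ elements has a tope with at least $\min\{n,2d\}$ facets, and there is a realizable one in which every tope has at most $22d+2$ facets. Hence
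$$\min\{n,2d\}\le H_0(n,d)\le 22d+2.$$
\end{theorem}

The upper bounds of \cite{R01,GL15,GMR23} all use Lawrence oriented matroids, which are defined in Subsection \ref{sec:law}. It is natural to ask whether a better choice within this class could prove the conjecture. It cannot.

\begin{theorem}\label{thm:lawrence}
Every Lawrence oriented matroid of rank $r\ge3$ on $\lfloor\frac{5(r-1)}{2}\rfloor$ elements has a $1$-neighborly reorientation.
\end{theorem}

The examples of \cite{R01} have exactly one more element (see also \cite{GMR23} for $r=3,4$). So $\lfloor\frac{5(r-1)}{2}\rfloor$ is the exact answer to McMullen's problem for Lawrence oriented matroids.

\subsection{Organization of the paper}

In Section \ref{sec:k} we prove Theorems \ref{thm:main} and \ref{thm:linear}. Section \ref{sec:facets} contains the proof of Theorem \ref{thm:facets}, and Section \ref{sec:exact} that of Theorem \ref{thm:lawrence}. The appendix restates the results for point sets and hyperplane arrangements.

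\section{Results on the $k$-McMullen problem}\label{sec:k}

\subsection{The lower bound}

We show that below the threshold a random reorientation works. The computation is that of Cover and Efron \cite{CE67} for random cones, combined with a union bound as in the work of Donoho and Tanner \cite{DT10} on projected orthants. Since it needs only (F1) and (F2), it applies to each individual oriented matroid.

\begin{proposition}\label{prop:random}
Let $\M$ be uniform of rank $r$ on $n$ elements, where $1\le k<r<n\le2r-k$. A uniformly random $T\in\{+,-\}^n$ fails to be $k$-neighborly with probability at most
$$\binom nk\exp\left(-\frac{(2r-n-k+1)^2}{4r}\right).$$
\end{proposition}

\begin{proof}
If $T$ is not $k$-neighborly, then by (F2) there is a $k$-set $S$ such that the restriction of $T$ to $[n]\setminus S$ is not a tope of $\M/S$. Put $N=n-k-1$. By (F1) and Hoeffding's inequality, for a fixed $S$ this has probability
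$$2^{-N}\sum_{i\ge r-k}\binom Ni\le\exp\left(-\frac{(2r-2k-N)^2}{2N}\right).$$
Now use $N\le2r$ and sum over $S$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Let $s=2\sqrt{kr\ln(2er/k)}$ and $n=2r-k-\lfloor s\rfloor$. As $\nu(r,k)\ge r$, we may assume $n>r$. We have $\binom nk\le(2er/k)^k=\exp(s^2/4r)$ and $2r-n-k+1>s$. So the probability in Proposition \ref{prop:random} is less than $1$, and $\nu(r,k)\ge n$.
\end{proof}

\subsection{Lawrence oriented matroids}\label{sec:law}

Let $(a_{ij})$ be an $r\times n$ matrix of signs. Its \emph{Lawrence oriented matroid} has chirotope $\chi(j_1,\ldots,j_r)=\prod_i a_{i,j_i}$ for $j_1<\cdots<j_r$. It is realized by the matrix $(a_{ij}t^{ij})$ for large $t$. The circuits $X$ with support $j_0<\cdots<j_r$ are characterized by
\begin{equation}\label{eq:circuit}
X_{j_{i-1}}X_{j_i}=-a_{i,j_{i-1}}a_{i,j_i}\qquad(1\le i\le r),
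\end{equation}
see \cite[Lemma 2.1]{R01}.

Up to reorientation, this oriented matroid depends only on the \emph{board} $\beta(i,s)=a_{is}a_{i,s+1}$, which can be any sign function on the \emph{squares} $(i,s)\in[r]\times[n-1]$. We say that $(i,s)$ is a \emph{break} of a sign-vector $T$ if $T_sT_{s+1}\ne\beta(i,s)$. The next lemma and the notion of travel are from \cite{R01}. We include the short proof.

\begin{lemma}\label{lem:breaks}
$T\in\{+,-\}^n$ is not a tope if and only if it has breaks $(1,s_1),\ldots,(r,s_r)$ with $s_1<\cdots<s_r$.
\end{lemma}

\begin{proof}
The breaks in row $i$ are the sign changes of the sequence $(T_ja_{ij})_j$. If a circuit with support $j_0<\cdots<j_r$ agrees with $T$, then by \eqref{eq:circuit} there are breaks $(i,s_i)$ with $j_{i-1}\le s_i<j_i$. Conversely, if a sequence of breaks exists, we may take $(i,s_i)$ to be the first break of row $i$ after column $s_{i-1}$, where $s_0=0$. Then $T$ satisfies \eqref{eq:circuit} for $j_i=s_i+1$.
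\end{proof}

Extend the board arbitrarily to all rows $i\in\Z$. The \emph{top travel} of $T$ is the sequence given by $u_1=1$ and
$$u_{s+1}=\begin{cases}u_s+1&\text{if $(u_s,s)$ is a break,}\\ u_s&\text{otherwise.}\end{cases}$$
The value $u_s$ depends only on $T_1,\ldots,T_s$. By Lemma \ref{lem:breaks}, $T$ is a tope if and only if $u_n\le r$.

\subsection{Random boards and last passage percolation}

Let $w_{ij}$, for $i,j\ge1$, be independent random variables with $\Pr(w_{ij}=t)=2^{-t}$ for $t=1,2,\ldots$. They have mean $2$ and variance $2$. The \emph{last passage time} $G(a,b)$ is the largest sum of these weights along a lattice path from $(1,1)$ to $(a,b)$ with steps $(1,0)$ and $(0,1)$. Equivalently,
\begin{equation}\label{eq:lpp}
G(a,b)=\max\{G(a-1,b),G(a,b-1)\}+w_{ab},\qquad G(a,0)=G(0,b)=0.
\end{equation}

\begin{proposition}\label{prop:lpp}
Let $n>r$. If $\Pr\bigl(G(n-r,k+1)<n\bigr)<2^{-n}$, then some Lawrence oriented matroid of rank $r$ on $n$ elements has no $k$-neighborly reorientation.
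\end{proposition}

\begin{proof}
Choose all entries of the extended board independently and uniformly, and fix $T\in\{+,-\}^n$. It suffices to show that $T$ is $k$-neighborly with probability at most $\Pr(G(n-r,k+1)<n)$.

We reveal the board column by column. At time $s=1,\ldots,n$ we maintain sign-vectors $T^0,\ldots,T^k$ of length $s$, depending only on the first $s-1$ columns, such that $T^j$ differs from $(T_1,\ldots,T_s)$ in at most $j$ entries. Write the last row of the top travel of $T^j$ as $s-z_j$. We also maintain $z_0\ge z_1\ge\cdots\ge z_k$. At time $1$, all $T^j$ equal $(T_1)$ and all $z_j$ are $0$.

Call $j$ \emph{blocked} if $j\ge1$ and $z_j=z_{j-1}$. To pass from time $s$ to time $s+1$, update all indices simultaneously as follows.
\begin{itemize}
\item If $j$ is blocked, the new $T^j$ is the old $T^{j-1}$ followed by the sign that makes $(s-z_{j-1},s)$ a break. It differs from $T$ in at most $j$ entries, and $z_j$ does not change.
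\item If $j$ is not blocked, the new $T^j$ is the old $T^j$ followed by $T_{s+1}$. Then $z_j$ does not change if $(s-z_j,s)$ is a break, and increases by $1$ otherwise.
\end{itemize}
The order of the $z_j$ is preserved. The unblocked indices have distinct values $z_j$, so they inspect distinct squares of the new column $s$. Hence, given the past, the unblocked $z_j$ increase independently with probability $\frac12$ each.

This is the discrete-time exclusion process, and we use its standard description by last passage times, see \cite{J00}. The coordinate $z_j$ is able to move from $i-1$ to $i$ as soon as it has reached $i-1$ and, if $j\ge1$, the coordinate $z_{j-1}$ has reached $i$. It then stays unblocked until it moves. We obtain the same law by giving each pair $(i,j)$ its own sequence of fair coins, so the waiting times are independent and distributed as $w_{i,j+1}$. By \eqref{eq:lpp}, the number of steps until $z_j=i$ is distributed as $G(i,j+1)$.

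If $T$ is $k$-neighborly, then the final $T^k$ is a tope, that is, $z_k\ge n-r$ after $n-1$ steps. This has probability $\Pr(G(n-r,k+1)<n)$.
\end{proof}

To beat the factor $2^n$, we need a lower tail bound whose exponent is quadratic in $k$. We get it from disjoint parallel strips, an idea that goes back to Kesten \cite{K86}.

\begin{lemma}\label{lem:tail}
There is a constant $c_0>0$ such that for all $a\ge b\ge4$,
$$\Pr\bigl(G(a,b)\le2a+c_0\sqrt{ab}\bigr)\le e^{-c_0b^2}.$$
\end{lemma}

\begin{proof}
Let $J=\lfloor b/4\rfloor\ge b/8$ and $\ell=a/J\ge4$. Split $[a]$ into consecutive intervals $I_1,\ldots,I_J$ of sizes between $\ell/2$ and $2\ell$. Put $R(i,h)=\sum_{x\in I_i}w_{xh}$, and for $i\in[J]$ and $q\in[2J]$ define the independent variables
$$Z(i,q)=\frac{\max\{R(i,2q-1),R(i,2q)\}-2|I_i|}{\sqrt\ell}.$$
For each $p\in[J]$ there is a lattice path that contains, for every $i$, the heavier of the two segments used in $Z(i,i+p)$. Therefore
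\begin{equation}\label{eq:strips}
G(a,b)\ge2a+\sqrt\ell\,\max_{p\in[J]}\sum_{i=1}^JZ(i,i+p).
\end{equation}

Fix $Z=Z(i,q)$ and let $D=R(i,2q-1)-R(i,2q)$. Then $\E D^2=4|I_i|$ and $\E D^4=O(|I_i|^2)$. By H\"older's inequality,
$$\E Z=\frac{\E|D|}{2\sqrt\ell}\ge\frac{(\E D^2)^{3/2}}{2\sqrt{\ell\,\E D^4}}\ge\gamma$$
for an absolute constant $\gamma\in(0,1)$. Since $\frac12<\ln2$, we have $\E e^{t(w_{11}-2)}=e^{O(t^2)}$ for $|t|\le\frac12$. Taking $t=\pm1/\sqrt\ell$ shows that $\E e^{|Z|}\le K$ for an absolute constant $K\ge1$.

Let $\lambda=\gamma/(4K)$. From $e^{-\lambda z}\le1-\lambda z+\lambda^2e^{|z|}$ we get $\E e^{-\lambda Z}\le e^{-3\lambda\gamma/4}$. By Markov's inequality, each of the $J$ sums in \eqref{eq:strips} is at most $\gamma J/2$ with probability at most $e^{-\lambda\gamma J/4}$. These sums are independent, so
$$\Pr\bigl(G(a,b)\le2a+\tfrac\gamma2\sqrt{aJ}\bigr)\le e^{-\lambda\gamma J^2/4}.$$
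The lemma follows because $J\ge b/8$.
\end{proof}

For small $k$ we combine a random board with the example of \cite{GL15}.

\begin{lemma}\label{lem:sum}
If $1\le k_i\le\frac{r_i-1}{2}$ for $i=1,2$, then
$$\nuR(r_1+r_2,k_1+k_2)\le\nuR(r_1,k_1)+\nuR(r_2,k_2)+1.$$
\end{lemma}

\begin{proof}
Let $W\subset\R^n$ be the kernel of a matrix realizing a uniform oriented matroid of rank $r$. We first note that $T$ is not a tope if and only if $W$ meets the open orthant of $T$. A vector of $W$ in that orthant has a circuit conforming to it. Conversely, a vector of $W$ representing a circuit has $n-r-1$ zeros, and by uniformity it can be perturbed within $W$ to take any signs there.

Let $n_i=\nuR(r_i,k_i)+1$, and let $W_i\subset\R^{n_i}$ be the kernel of an example of rank $r_i$ with no $k_i$-neighborly reorientation. Every sign-vector of length $n_1+n_2$ differs in at most $k_1+k_2$ entries from one whose open orthant meets $W_1\oplus W_2$. A sufficiently close generic subspace of the same dimension meets all these orthants as well. It defines a realizable uniform oriented matroid of rank $r_1+r_2$ with no $(k_1+k_2)$-neighborly reorientation.
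\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
Fix $C\ge4$ with $c_0C^2\ge2$, and let $\delta=\min\{\frac13,\frac{c_0}2\}$.

\emph{Case 1: $k\ge C\sqrt r$.} Put $t=\lfloor\delta\sqrt{kr}\rfloor$, $n=2r-t$ and $a=n-r$. Then $a\ge\frac34r\ge k+1\ge4$ and $n=2a+t\le2a+c_0\sqrt{a(k+1)}$. By Lemma \ref{lem:tail},
$$\Pr\bigl(G(a,k+1)<n\bigr)\le e^{-c_0k^2}\le e^{-2r}<2^{-n}.$$
Proposition \ref{prop:lpp} gives $\nuR(r,k)\le n-1\le2r-\delta\sqrt{kr}$.

\emph{Case 2: $k_0\le k<C\sqrt r$, for a large constant $k_0$.} Put $k_1=k-2$ and $r_1=\lfloor k_1^2/(2C^2)\rfloor\le r/2$. If $k_0$ is large enough, then $C\sqrt{r_1}\le k_1\le\frac{r_1-1}2$ and $r-r_1\ge5$. Apply Case 1 to $(r_1,k_1)$ and \eqref{eq:GL} to $(r-r_1,2)$. Lemma \ref{lem:sum} then gives
$$\nuR(r,k)\le2r-\delta\sqrt{k_1r_1}=2r-\Omega(k^{3/2}).$$

\emph{Case 3: $2\le k<k_0$.} The claim follows from \eqref{eq:GL} if $c$ is small enough.
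\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
Let
$$g(x,y)=2x+2y+2\sqrt{2xy}=x+\bigl(\sqrt x+\sqrt{2y}\bigr)^2.$$
We use Johansson's large deviation theorem \cite[Theorem 1.1]{J00}, with $q=\frac12$ and all weights increased by $1$. It says that for fixed $x,y,\varepsilon>0$ there is an $\eta>0$ such that for large $r$,
$$\Pr\bigl(G(\lfloor xr\rfloor,\lfloor yr\rfloor)\le(g(x,y)-\varepsilon)r\bigr)\le e^{-\eta r^2}.$$
Take any $x>(1-\sqrt{2\kappa})^2$. Then $g(x,\kappa)>1+x$, so also $g(x,y)>1+x$ for some $y\in(0,\kappa)$. Let $n=r+\lfloor xr\rfloor$. For large $r$ we have $k+1\ge yr$, and hence $\Pr(G(n-r,k+1)<n)\le e^{-\eta r^2}<2^{-n}$. By Proposition \ref{prop:lpp}, $\nuR(r,k)<(1+x)r$.
\end{proof}

\section{Results on the number of facets of topes}\label{sec:facets}

Throughout this section $r=d+1$. Theorem \ref{thm:facets} is the combination of Propositions \ref{prop:many} and \ref{prop:few}.

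\subsection{A tope with many facets}

\begin{proposition}\label{prop:many}
Let $\M$ be uniform of rank $d+1$ on $n$ elements. If every tope has at most $h<n$ facets, then $h\ge2d$.
\end{proposition}

\begin{proof}
For a nonzero covector $X$, let $\Lambda(X)$ be the intersection of the supports of all cocircuits $Y\le X$. If $X\le X'$, then $\Lambda(X')\subseteq\Lambda(X)$. Cocircuits have $d$ zeros, so $|\Lambda(X)|\le n-d$. By (F2), a zero of a cocircuit below a tope $T$ is a facet of $T$. So $|\Lambda(T)|\ge n-h$, and hence $|\Lambda(X)|\ge n-h\ge1$ for all $X$.

Label $X$ by $X_e\cdot|\Lambda(X)|$, where $e=\min\Lambda(X)$. Then $X$ and $-X$ get opposite labels. Comparable covectors whose sets $\Lambda$ have the same size have the same set $\Lambda$, and so the same label. The labels therefore define an antipodal simplicial map from the order complex of the nonzero covectors to the boundary of the $(h-d+1)$-dimensional cross-polytope. The former is a $d$-sphere \cite[Section 4.3]{BVSWZ99}. By the Borsuk--Ulam theorem, $h-d\ge d$.
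\end{proof}

\subsection{Boards in which all topes have few facets}

A \emph{corridor of height $a\ge1$} is a pair of sequences $(u_j)$ and $(v_j)$ in $[r]$, indexed by an interval $\{p,\ldots,p+20a\}\subseteq[n]$, with all increments in $\{0,1\}$ and with $u_j<v_j\le u_p+a$ for all $j$. It is \emph{open} in the board $\beta$ if
\begin{equation}\label{eq:open}
\beta(u_s,s)\,\beta(v_{s+1},s)=(-1)^{u_{s+1}-u_s+v_{s+1}-v_s}\qquad(p\le s<p+20a).
\end{equation}
Excluding open corridors is similar in spirit to the distance condition in Schulman's tree codes \cite{Sch96}.

\begin{lemma}\label{lem:corridor}
For all $r$ and $n$ there is a board with no open corridor.
\end{lemma}

\begin{proof}
Choose $\beta$ uniformly at random. Condition \eqref{eq:open} uses $40a$ distinct squares and holds with probability $2^{-20a}$.

Given $p$ and $u_p$, each of the two sequences is non-decreasing, has $20a+1$ terms and has at most $a$ possible values. So there are at most $\binom{21a}{a-1}\le(21e)^a/20$ choices for each. A fixed square is used by at most $40a$ translates of a given corridor.

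Give a corridor $\Gamma$ of height $a$ the weight $x_\Gamma=(50/81)^{20a}$. Since $(21e)^2(50/81)^{20}<\frac14$, the total weight of the corridors using a fixed square is at most
$$\sum_{a\ge1}\frac{40a}{400}\,4^{-a}<\frac1{10}.$$
So the product of $1-x_\Gamma$ over these corridors is at least $\frac9{10}$. Write $\Gamma'\sim\Gamma$ if two corridors share a square. For $\Gamma$ of height $a$ we get
$$x_\Gamma\prod_{\Gamma'\sim\Gamma}(1-x_{\Gamma'})\ge\left(\frac{50}{81}\right)^{20a}\left(\frac9{10}\right)^{40a}=2^{-20a}=\Pr(\Gamma\text{ is open}).$$
This is the hypothesis of the Lov\'asz Local Lemma \cite[Lemma 5.1.1]{AS}. Hence, with positive probability, no corridor is open.
\end{proof}

\begin{proposition}\label{prop:few}
If the board of a Lawrence oriented matroid of rank $d+1$ has no open corridor, then every tope has at most $22d+2$ facets.
\end{proposition}

\begin{proof}
Let $T$ be a tope with top travel $(u_j)$. Its \emph{bottom travel} is defined backwards from $v_n=r$: put $v_s=v_{s+1}-1$ if $(v_{s+1},s)$ is a break, and $v_s=v_{s+1}$ otherwise. The rows $1,\ldots,u_j-1$ have breaks in increasing columns smaller than $j$, and the rows $v_j+1,\ldots,r$ have breaks in increasing columns at least $j$. By Lemma \ref{lem:breaks}, $1\le u_j\le v_j\le r$ for all $j$.

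First consider the elements $j$ with $u_j=v_j$. For each $i\in[r]$, the set $\{j\mid u_j=v_j=i\}$ is an interval. Suppose that $e-1$, $e$ and $e+1$ lie in it. Reversing $T_e$ turns $(i,e-1)$ into a break, and affects only the columns $e-1$ and $e$. The rows above $i$ keep their breaks in columns smaller than $e-1$, and the rows below $i$ keep theirs in columns larger than $e$. By Lemma \ref{lem:breaks}, $e$ is not a facet. So at most $2r$ facets satisfy $u_j=v_j$.

The remaining elements form maximal intervals $\{p,\ldots,q\}$ on which $u_j<v_j$. Assign to such an interval the number $a=v_q-u_p\ge1$. Any two of these intervals are separated by an element with $u_j=v_j$, and both travels are non-decreasing. So the numbers $a$ add up to at most $r-1$. By the definition of the travels,
$$T_sT_{s+1}=(-1)^{u_{s+1}-u_s}\beta(u_s,s)=(-1)^{v_{s+1}-v_s}\beta(v_{s+1},s)$$
for all $s$. An interval with more than $20a$ elements would therefore contain an open corridor of height $a$. In total, $T$ has at most $2r+20(r-1)=22d+2$ facets.
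\end{proof}

\section{McMullen's problem for Lawrence oriented matroids}\label{sec:exact}

Fix any board, extended to all rows $i\in\Z$. We build a $1$-neighborly tope entry by entry. The \emph{level} of a sign-vector of length $j$ is $j+1-2u_j$, where $(u_j)$ is its top travel. So a sign-vector of length $n$ is a tope if and only if its level is at least $n+1-2r$.

The \emph{state} of a sign-vector $T$ of length $j$ is the triple $(x,y,z)$, where
\begin{itemize}
\item $x$ is the level of $T$,
\item $y$ is the least level obtained by reversing at most one of $T_1,\ldots,T_{j-1}$,
\item $z$ is the level obtained by reversing $T_j$.
\end{itemize}
For $h\equiv j+1\pmod2$, let $\varepsilon(h)=\beta(\frac{j+1-h}2,j)$. Both maps $h\mapsto h+\varepsilon(h)$ and $h\mapsto h-\varepsilon(h)$ are non-decreasing on this parity class. Hence, appending the entry $T_{j+1}=\tau T_j$, for a sign $\tau$ of our choice, leads to the state
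\begin{equation}\label{eq:step}
\bigl(x+\tau\varepsilon(x),\ \min\{y+\tau\varepsilon(y),\,z-\tau\varepsilon(z)\},\ x-\tau\varepsilon(x)\bigr).
\end{equation}

A triple of integers of the parity of $j+1$ is \emph{reached at time $j$} if some sign-vector of length $j$ has a state that is at least this triple in each coordinate. The map \eqref{eq:step} is monotone, so it sends triples reached at time $j$ to triples reached at time $j+1$. We need five triples:
$$A=(1,-1,-1),\quad Q=(2,-2,0),\quad P=(1,-1,3),$$
$$Z=(0,0,2),\quad U=(1,1,-1).$$
We write $Q+t$ for the result of adding $t$ to each coordinate of $Q$, and similarly for the others. An arrow means that if the left side is reached at some time, then the right side is reached one step later.

\begin{lemma}\label{lem:moves}
The following rules hold, as do their translates by any integer.
\begin{itemize}
\item[(a)] $A\to Q$.
\item[(b)] $Q\to(3,-3,1)\to Q$.
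\item[(c)] $Q\to P$ or $Q\to Q+1$.
\item[(d)] $P\to A+1$ if $\varepsilon(1)=\varepsilon(-1)$, and $P\to Z$ otherwise.
\item[(e)] $Z\to U$.
\item[(f)] $U\to A+1$ if $\varepsilon(1)\ne\varepsilon(-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply \eqref{eq:step}, with $\varepsilon$ always taken at the current time. Choose $\tau=\varepsilon(1)$ in (a) and (f). In (b), choose first $\tau=\varepsilon(2)$ and then $\tau=\varepsilon(-3)$. Choose $\tau=\varepsilon(-2)$ in (c), $\tau=\varepsilon(-1)$ in (d), and $\tau=\varepsilon(0)$ in (e).
\end{proof}

The conditions in (d) and (f) are complementary. So we gain a level whenever $P$ and $U$ are reached at the same time.

\begin{lemma}\label{lem:gain}
If $Q+t$ is reached at time $j\le n-5$, then $Q+t+1$ is reached at time $j+5$.
\end{lemma}

\begin{proof}
We write the argument for $t=0$. Suppose that $Q+1$ is not reached at time $j+5$. By (b), it is not reached at time $j+1$ or $j+3$. By (a), $A+1$ is not reached at time $j+2$ or $j+4$.

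By (b), $Q$ is also reached at time $j+2$. So (c) shows that $P$ is reached at times $j+1$ and $j+3$. By (d), $Z$ is reached at time $j+2$, and by (e), $U$ is reached at time $j+3$. Now both $P$ and $U$ are reached at time $j+3$. By (d) or (f), $A+1$ is reached at time $j+4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lawrence}]
Write $r=2t+3+\rho$ with $t\ge0$ and $\rho\in\{0,1\}$. Then $n=\lfloor\frac{5(r-1)}2\rfloor=5t+5+2\rho$ and $n+1-2r=t$.

The state at time $1$ is $(0,0,0)$. Choosing $\tau=\varepsilon(0)$, we reach $A$ at time $2$, and hence $Q$ at time $3$. By Lemma \ref{lem:gain} and rule (b), $Q+t$ is reached at time $5t+3+2\rho=n-2$. By (c) and (d), one of $Z+t$, $A+t+1$, $P+t+1$ and $Q+t+2$ is reached at time $n$. All coordinates of these triples are at least $t$. So there is a tope that remains a tope when any one entry is reversed.
\end{proof}

\begin{thebibliography}{99}

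\bibitem{AS} N.~Alon and J.~H.~Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{BVSWZ99} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White and G.~M.~Ziegler, \emph{Oriented Matroids}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CS85} R.~Cordovil and I.~P.~da Silva, \emph{A problem of McMullen on the projective equivalences of polytopes}, European J. Combin. 6 (1985), 157--161.

\bibitem{CE67} T.~M.~Cover and B.~Efron, \emph{Geometrical probability and random points on a hypersphere}, Ann. Math. Statist. 38 (1967), 213--220.

\bibitem{DT10} D.~L.~Donoho and J.~Tanner, \emph{Counting the faces of randomly-projected hypercubes and orthants, with applications}, Discrete Comput. Geom. 43 (2010), 522--541.

\bibitem{FLS01} D.~Forge, M.~Las Vergnas and P.~Schuchert, \emph{10 points in dimension 4 not projectively equivalent to the vertices of a convex polytope}, European J. Combin. 22 (2001), 705--708.

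\bibitem{GL15} N.~Garc\'ia-Col\'in and D.~G.~Larman, \emph{Projective equivalences of $k$-neighbourly polytopes}, Graphs Combin. 31 (2015), 1403--1422.

\bibitem{GMR23} N.~Garc\'ia-Col\'in, L.~P.~Montejano and J.~L.~Ram\'irez Alfons\'in, \emph{On the number of vertices of projective polytopes}, Mathematika 69 (2023); arXiv:1810.02671.

\bibitem{GRR17} N.~Garc\'ia-Col\'in, M.~Raggi and E.~Rold\'an-Pensado, \emph{A note on the tolerated Tverberg theorem}, arXiv:1606.01559.

\bibitem{HKM} R.~Hern\'andez-Ortiz, K.~Knauer and L.~P.~Montejano, \emph{On $k$-neighborly reorientations of oriented matroids}, arXiv:2306.00414.

\bibitem{J00} K.~Johansson, \emph{Shape fluctuations and random matrices}, Comm. Math. Phys. 209 (2000), 437--476.

\bibitem{K86} H.~Kesten, \emph{Aspects of first passage percolation}, in Lecture Notes in Math. 1180, Springer, 1986, 125--264.

\bibitem{L72} D.~G.~Larman, \emph{On sets projectively equivalent to the vertices of a convex polytope}, Bull. London Math. Soc. 4 (1972), 6--12.

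\bibitem{LS26} A.~Lopez and P.~Sober\'on, \emph{Discrepancy theory, Tverberg's theorem, and regression depth}, arXiv:2609.24775.

\bibitem{R01} J.~L.~Ram\'irez Alfons\'in, \emph{Lawrence oriented matroids and a problem of McMullen on projective equivalences of polytopes}, European J. Combin. 22 (2001), 723--731.

\bibitem{Sch96} L.~J.~Schulman, \emph{Coding for interactive communication}, IEEE Trans. Inform. Theory 42 (1996), 1745--1756.

\bibitem{S18} P.~Sober\'on, \emph{Robust Tverberg and colourful Carath\'eodory results via random choice}, Combin. Probab. Comput. 27 (2018), 427--440.

\end{thebibliography}

\section*{Appendix}

We translate the results into geometric language. No proof above depends on this appendix.

\subsection*{Projective transformations}

A set $X$ of $n$ points in general position in $\R^d$ has a realizable uniform oriented matroid of rank $d+1$. Its acyclic reorientations correspond to the nonsingular projective transformations that send no point of $X$ to infinity \cite{CS85}. The facets of a tope correspond to the vertices of the convex hull of the image.

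Theorem \ref{thm:main} thus says the following for fixed $k\ge2$. Any $2d-O(\sqrt{d\log d})$ points in general position in $\R^d$ can be mapped projectively onto the vertices of a $k$-neighborly polytope, and the constant $2$ is best possible. Theorem \ref{thm:facets} gives sets of any size none of whose projective images has more than $22d+2$ vertices. Dually, it gives simple arrangements of any number of hyperplanes in projective $d$-space in which every cell has at most $22d+2$ facets.

\subsection*{Radon partitions with tolerance}

Let $\lambda(d,k)$ be the least $n$ such that any $n$ points in $\R^d$ can be split into two parts whose convex hulls still meet after the removal of any $k$ points. By Gale duality, $\lambda(d,k)$ is the least $n$ with $n\le\nuR(n-d-1,k)$, see \cite[Section 2]{GL15}. The upper bound proved there is $(k+1)(d+1)+1$. By Theorem \ref{thm:main}, for every fixed $k\ge2$,
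$$\lambda(d,k)=2d+O\bigl(\sqrt{d\log d}\bigr).$$

\end{document}
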